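\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\sgn{\mathop{\rm sgn}}

\begin{document}
\title{Threshold autoregressions and functional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A threshold autoregression is a piecewise affine, usually discontinuous, recursion driven by i.i.d.\ innovations. Doukhan and Truquet asked whether functional dependence techniques apply to these innovations when ergodicity comes from a drift condition rather than from contraction. We answer this question for threshold models of any order and dimension, with regime-dependent volatility, under the usual drift condition of power type. The stationary solution is a causal function of the innovations with summable dependence coefficients if and only if its top Lyapunov exponent is negative. The coefficients then decay geometrically. The entropy rate of the regimes given the innovations equals the sum of the positive exponents, so a positive exponent rules out any representation through the innovations. We show that this happens for the classical two-regime Gaussian model of order one, inside its ergodicity region.
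\end{abstract}

\section{Introduction}

A stationary process $\{X_t,t\in\Z\}$ is said to be {\it causal} with respect to an i.i.d.\ sequence $\{\zeta_t\}$ if $X_t=F(\zeta_t,\zeta_{t-1},\dots)$ a.s.\ for a measurable function $F$. Let $X_n^*$ be obtained from $X_n$ by replacing $\zeta_0$ with an independent copy. The numbers
\[
\delta_r(n):=\big(\E|X_n-X_n^*|^r\big)^{1/r},\qquad n\ge0,
\]
are the {\it functional dependence coefficients} of Wu \cite{Wu}. Their summability, or their geometric decay, is a standard hypothesis in the asymptotic theory of nonlinear time series. It is usually verified by showing that the model is an iteration of random maps which contract on average \cite{DF,WS}.

A basic nonlinear model is the threshold autoregression of Tong \cite{Tong}. In vector form it reads
\begin{equation}\label{tar}
X_t=a_j+\Phi_jY_{t-1}+\Sigma_j\zeta_t,\qquad j=J(Y_{t-1}),
\end{equation}
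where $X_t\in\R^d$, $Y_t:=(X_t,\dots,X_{t-p+1})$, and the {\it regime} $J(y)$ is the cell containing $y$ in a finite polyhedral partition. Its ergodicity has been studied extensively by drift and minorization arguments, see \cite{PW,CT,ChT,CP}. These arguments compare the laws of two solutions. Functional dependence compares two solutions driven by the same innovations, and here the contraction method fails in general. Nearby points on opposite sides of a threshold can have distant images, and an ergodic model can have expanding regimes. Doukhan and Truquet \cite[Sec.~5]{DT} pose as an open problem whether the natural innovations of such models are compatible with functional dependence techniques. They also ask whether a negative Lyapunov exponent suffices for a causal representation.

This paper answers both questions for \eqref{tar}, under conditions (A1)--(A3) of Sec.~2. Let $\lambda$ be the top Lyapunov exponent of the regime matrices along the stationary solution. We prove the following.
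\begin{itemize}
\item If $\lambda<0$, the solution is causal and $\delta_r(n)$ decays geometrically for every $r$ below the moment order of the drift condition.
\item If $\lambda\ge0$, there is no causal solution with $\sum_n\delta_1(n)<\infty$.
\item If $\lambda>0$, then $X_0$ is not a function even of the two-sided sequence $\{\zeta_t,t\in\Z\}$.
\end{itemize}
The last case includes the geometrically ergodic model $X_t=0.99X_{t-1}^++8X_{t-1}^-+\zeta_t$ with standard normal innovations, where $x^\pm:=\max(\pm x,0)$.

The main step is to bring two solutions $Y_t,Y_t'$ close together without any contraction hypothesis. While they share a regime, the next innovation moves both points but does not affect their difference. We use this freedom to place $Y_t$ near $R(Y_t'-Y_t)$, with $R$ large. For a long time afterwards the two solutions are unlikely to be separated by a threshold, and their difference stays close to $Y_t/R$. The drift condition makes $Y_t$ shrink, and therefore it makes the difference shrink too.

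Sec.~2 lists the assumptions and their first consequences. The argument just described is carried out in Sec.~3. Sec.~4 proves the criterion for functional dependence (Theorem \ref{main}), and Sec.~5 proves the entropy formula (Theorem \ref{ent}). Examples are collected in Sec.~6.

The closest earlier work is \cite{DT}. For scalar first-order models with a bounded smooth regression function, it shows under an integrability condition that a positive exponent precludes summable coefficients, without deciding whether a causal solution exists. Davidson \cite{Dav} gives sufficient conditions for near-epoch dependence of certain threshold models. For continuous random dynamical systems it is a known principle that local stability, together with the possibility of bringing any two points together, yields synchronization \cite{Bax,FGS,New}. Our sufficiency proof follows this principle. The second property is usually a separate hypothesis, whereas we deduce it from the drift condition, and our maps are discontinuous. For general random dynamical systems the sign of the exponent does not decide synchronization \cite{SV}.

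We do not decide whether a causal solution, necessarily with non-summable coefficients, exists when $\lambda=0$. Smooth transition models, and unit root models which are stabilized only by their intercepts, lie outside our assumptions.

\section{Threshold autoregressions and their properties}

Put $k:=dp$. Let $\mathcal L$ be a finite family of nonconstant affine functions on $\R^k$, and let
\[
J(y):=(\sgn\ell(y))_{\ell\in\mathcal L}\in\{-1,0,1\}^{\mathcal L}.
\]
To each value $j$ of $J$ correspond a vector $a_j\in\R^d$ and matrices $\Phi_j\in\R^{d\times k}$, $\Sigma_j\in\R^{d\times d}$. Different values may carry the same coefficients, so all finite polyhedral partitions are covered. With $A_j$ the companion matrix of $\Phi_j$ and $J_t:=J(Y_t)$, equation \eqref{tar} becomes
\begin{equation}\label{state}
Y_t=A_{J_{t-1}}Y_{t-1}+(a_{J_{t-1}}+\Sigma_{J_{t-1}}\zeta_t,0,\dots,0).
\end{equation}
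Write $Y_n^y$ for the solution with $Y_0=y$. We use Euclidean norms and put $\Lambda:=\max(1,\max_j\|A_j\|)$. The letter $C$ denotes constants which may change from line to line. The following conditions are assumed throughout.

\begin{itemize}
\item[(A1)] The $\zeta_t$ are i.i.d.\ with a bounded density on $\R^d$ which is bounded away from zero on compact sets. For each $b\ne0$, the variable $\langle b,\zeta_0\rangle$ has a bounded density.
\item[(A2)] Each $\Sigma_j$ is lower triangular with positive diagonal.
\item[(A3)] There exist $q>0$, $C_0<\infty$ and $\rho\in(0,1)$ such that
\[
\E|Y_n^y|^q\le C_0(1+\rho^n|y|^q),\qquad y\in\R^k,\ n\ge0.
\]
\end{itemize}
Condition (A2) is the Cholesky normalization. For $d=1$ it says that the volatilities are positive. Condition (A3) follows by iteration from any Foster--Lyapunov inequality $\E W(Y_1^y)\le\rho W(y)+C$ in which $W$ is comparable to
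\[
V(y):=1+|y|^q.
\]

The density of $Y_p^y$ is a product of $p$ one-step densities. By (A1) and (A2), it is bounded uniformly in $y$, and it is bounded away from zero when $y$ and its argument range over bounded sets. Together with (A3), this shows that for large $N$ the $N$-step kernel satisfies a geometric drift inequality for $V$ and a minorization on every sublevel set of $V$. Harris' theorem \cite{HM} then gives a unique invariant law $\mu$, with $\int V\,d\mu<\infty$ and
\begin{equation}\label{tv}
\|\P(Y_n^y\in\cdot)-\mu\|_{\rm TV}\le C\rho_1^nV(y),\qquad\rho_1<1.
\end{equation}
The law $\mu$ has a bounded positive density.

By the {\it stationary solution} we mean the stationary sequence $\{(X_t,\zeta_t)\}$ satisfying \eqref{tar} in which $\zeta_t$ is independent of $\{(X_s,\zeta_s),s<t\}$. It exists and is unique in law. It is ergodic by \eqref{tv}, since $\zeta_t$ is a function of $(Y_{t-1},Y_t)$. Any causal solution is of this kind.

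Let $M_n^y:=A_{J(Y_{n-1}^y)}\cdots A_{J(y)}$, $M_0^y:=I$, and let $M_n$ be the same product along the stationary solution. By the subadditive ergodic theorem \cite{King}, the {\it top Lyapunov exponent}
\begin{equation}\label{lyap}
\lambda:=\lim_{n\to\infty}\frac1n\log\|M_n\|=\inf_{n\ge1}\frac1n\E\log\|M_n\|\in[-\infty,\infty)
\end{equation}
exists a.s. For $d=p=1$ it equals $\sum_j\P(J_0=j)\log|\Phi_j|$. It differs from the exponent of \cite{CP}, which describes the chain far from the origin.

It is convenient to enlarge $\mathcal L$. Call $\ell(x_1,\dots,x_p)$ {\it current} if it depends on the first block $x_1\in\R^d$, and denote its gradient in $x_1$ by $b_\ell\neq0$. If $\ell$ is not current, add to $\mathcal L$ the function $\ell^+(x_1,\dots,x_p):=\ell(0,x_1,\dots,x_{p-1})$, and repeat. This refines the partition in finitely many steps and does not change the process. Since $\ell(Y_t)=\ell^+(Y_{t-1})$, any two solutions $Y,Y'$ have the following properties.
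\begin{itemize}
\item[(P1)] If $J(Y_{t-1})=J(Y'_{t-1})$, then only a current $\ell$ can have different signs at $Y_t$ and $Y_t'$.
\item[(P2)] If every current $\ell$ has the same sign at $Y_s$ and $Y_s'$ for $t-p<s\le t$, then $J(Y_t)=J(Y_t')$.
\end{itemize}
In addition, (A1) and (A2) give:
\begin{itemize}
\item[(P3)] For current $\ell$, the conditional density of $\ell(Y_t)$ given the past is bounded by a constant.
\end{itemize}

\section{Two solutions with common innovations}

Consider the Markov chain $Z_t=(Y_t,Y_t'):=(Y_t^y,Y_t^{y'})$ started at $z=(y,y')$, and put $D_t:=Y_t'-Y_t$. Call a pair $(y,y')$ {\it matched} if $J(y)=J(y')$. If $Z_0,\dots,Z_{n-1}$ are matched, then
\begin{equation}\label{diff}
D_n=M_n^y(y'-y).
\end{equation}

\begin{proposition}\label{one}
There is a constant $C_1>0$ with the following properties.

\noindent(i) If $z$ is matched, then $\P_z(Z_1\mbox{ is not matched})\le C_1|y-y'|$.

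\noindent(ii) For all $h,L>0$, the probability
\[
\P_z(Z_1\mbox{ is matched and }|X_1-w|\le h)
\]
is bounded away from zero over all $|w|\le L$ and all matched $z$ with $|y|\le L$ and $C_1|y-y'|\le h$.
\end{proposition}

\begin{proof}
If $\ell$ has different signs at $Y_1$ and $Y_1'$, then $\ell$ is current by (P1), and
\[
|\ell(Y_1)|\le|\ell(Y_1')-\ell(Y_1)|\le C|y-y'|.
\]
Hence (i) follows from (P3). The same inequality confines the unfavourable values of $X_1$ to at most $|\mathcal L|$ slabs in $\R^d$ of width $C|y-y'|$. For large $C_1$ these cover at most half of any ball of radius $h\ge C_1|y-y'|$. The density of $X_1$ is bounded below on the balls in (ii), uniformly in $|y|\le L$. This gives (ii).
\end{proof}

Denote
\[
G_\eps:=\{(y,y')\mbox{ matched}:\ |y|\le p,\ |y-y'|\le\eps\}.
\]
The next result holds for every value of $\lambda$.

\begin{proposition}\label{steer}
For all $L,\eps>0$ and all sufficiently large $n$,
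\[
\inf_{|y|,|y'|\le L}\P_z(Z_n\in G_\eps)>0.
\]
\end{proposition}

\begin{proof}
Say that a set $B$ {\it leads to} $B'$ in $m$ steps if $\inf_{z\in B}\P_z(Z_m\in B')>0$. We concatenate four such moves by the Markov property, resetting time to zero at the start of each.

\smallskip\noindent{\it Step 1: matching the regimes.}
Let $v:=(\eta^{d-1},\dots,\eta,1)$ with $\eta>0$. If $\ell$ is current and $i$ is the last index with $(b_\ell)_i\ne0$, then (A2) gives
\[
\langle b_\ell,\Sigma_jv\rangle=(b_\ell)_i(\Sigma_j)_{ii}\,\eta^{d-i}+O(\eta^{d-i+1}),\qquad\eta\to0.
\]
Fix $\eta$ so small that, for every current $\ell$, this number is nonzero and its sign does not depend on $j$. Suppose that $Z_{t-1}$ lies in a given bounded set and that $|\zeta_t-Kv|\le1$, with $K$ large enough for that set. Then every current $\ell$ has the same sign at $Y_t$ and $Y_t'$, and $Z_t$ again lies in a bounded set. Repeat this $p$ times, with a new $K$ each time. By (A1) and (P2), the set $\{|y|,|y'|\le L\}$ leads in $p$ steps to a bounded set $B_1$ of matched pairs. Put
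\[
\Delta:=\Lambda^p\big(1+\sup_{B_1}|y-y'|\big),\qquad h:=C_1\Delta.
\]

\smallskip\noindent{\it Step 2: aligning the position with the difference.}
Let $R\ge1$ and start in $B_1$. When $Z_{t-1}$ is matched, it determines $X_t'-X_t$. We can therefore apply Proposition \ref{one}(ii) with $w=R(X_t'-X_t)$, successively for $t=1,\dots,p$. By \eqref{diff} we have $|D_t|\le\Delta$ during these steps. Thus $B_1$ leads in $p$ steps to
\[
B_2:=\{(y,y')\mbox{ matched}:\ |y'-y|\le\Delta,\ |y-R(y'-y)|\le ph\}.
\]
The probability of this move depends on $R$, but $\Delta$ and $h$ do not.

\smallskip\noindent{\it Step 3: using the drift.}
Start in $B_2$ and fix $m\ge1$. Define
\begin{equation}\label{U}
U_t:=Y_t-RM_t^y(y'-y).
\end{equation}
Then $|U_0|\le ph$, and $U_t$ satisfies the affine recursion \eqref{state} with the regimes $J(Y_{t-1})$ of the first solution. Hence
\[
\max_{t\le m}|U_t|\le\Lambda^m\Big(ph+C\sum_{t=1}^m(1+|\zeta_t|)\Big).
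\]
So there is a constant $K_m$, independent of $R$ and of $z\in B_2$, such that the event $E_1:=\{\max_{t\le m}|U_t|\le K_m\}$ has probability at least $3/4$. By (A3) and Markov's inequality, the event
\[
E_2:=\big\{|Y_m|\le C\big(1+\rho^{m/q}(R\Delta+ph)\big)\big\}
\]
also has probability at least $3/4$, with $C$ depending only on $C_0$ and $q$.

If $Z_0,\dots,Z_{t-1}$ are matched, then \eqref{diff} and \eqref{U} give $RY_t'=(R+1)Y_t-U_t$. As $\ell$ is affine,
\[
R\,\ell(Y_t')=(R+1)\ell(Y_t)-\ell(U_t).
\]
The signs of $\ell(Y_t)$ and $\ell(Y_t')$ can thus differ only if $|\ell(Y_t)|\le|\ell(U_t)|/(R+1)$. Considering the first unmatched time and using (P1) and (P3), we get
\begin{equation}\label{sep}
\P_z(E_1\mbox{ occurs and some }Z_t,\ t\le m,\mbox{ is not matched})\le\frac{Cm(1+K_m)}{R}.
\end{equation}
If all these pairs are matched and $E_1\cap E_2$ occurs, then
\begin{equation}\label{small}
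|D_m|=\frac{|Y_m-U_m|}{R}\le C\rho^{m/q}\Delta+\frac{C(1+ph)+K_m}{R}.
\end{equation}
Let $\eps':=\Lambda^{-p}\min(\eps,1/C_1)$. For every large $m$, the first term on the right of \eqref{small} is at most $\eps'/2$. Given such an $m$, choose $R$ so large that the second term is at most $\eps'/2$ and the bound in \eqref{sep} is at most $1/4$. Then, with probability at least $1/4$, the pair $Z_m$ belongs to a bounded set $B_3$ of matched pairs at distance at most $\eps'$.

\smallskip\noindent{\it Step 4: returning to the origin.}
Start in $B_3$ and apply Proposition \ref{one}(ii) $p$ times with $w=0$ and $h=1$. This is allowed, since the distance stays at most $\Lambda^p\eps'=\min(\eps,1/C_1)$. Hence $B_3$ leads to $G_\eps$ in $p$ steps. The proposition follows with $n=3p+m$.
\end{proof}

Put $\bar V(z):=V(y)+V(y')$.

\begin{corollary}\label{hit}
Let $\eps>0$ and $\sigma:=\inf\{t\ge0:Z_t\in G_\eps\}$. There exist $\beta>1$ and $C_2<\infty$ such that $\E_z\beta^\sigma\le C_2\bar V(z)$ for all $z$.
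\end{corollary}

\begin{proof}
Let $K:=2+2C_0$. By (A3) and Proposition \ref{steer}, there are $n$ and $c\in(0,1)$ such that $\E_z\bar V(Z_n)\le K+\bar V(z)/4$ for all $z$, and $\P_z(Z_n\in G_\eps)\ge c$ when $\bar V(z)\le4K$. Put $W:=1+c\bar V/(4K)$. The expectation $\E_z[W(Z_n);Z_n\notin G_\eps]$ is at most $1-c/2$ if $\bar V(z)\le4K$, and at most $1+c\bar V(z)/(8K)$ otherwise. In both cases it is at most $\vartheta W(z)$, where $\vartheta:=(1+c/2)/(1+c)<1$. Iterating gives $\P_z(\sigma>in)\le\vartheta^iW(z)$, and the claim follows.
\end{proof}

\section{Functional dependence}

We first convert a negative exponent into a moment bound.

\begin{proposition}\label{mom}
If $\lambda<0$, there exist $s,\theta\in(0,1)$ such that $\E\|M_n^y\|^s\le C\theta^nV(y)$ for all $y$ and $n$.
\end{proposition}

\begin{proof}
By \eqref{lyap} and monotone convergence, there are $m\ge1$ and $\eta>0$ with $\gamma:=-\E\log\max(\eta,\|M_m\|)>0$. For the chain started at $y$ and for $N=lm$, put
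\[
S:=\sum_{i=1}^l\log\max\big(\eta,\|A_{J_{im-1}}\cdots A_{J_{(i-1)m}}\|\big).
\]
Then $\|M_N^y\|\le e^S$, and $|S|\le c_l$ for some constant $c_l\ge1$. By \eqref{tv}, $\E S\le-\gamma l+KV(y)$ with $K>0$ independent of $l$. Choose $l$ so that $\gamma l\ge K+8KC_0+2$ and $8C_0\rho^N\le1$, and let $s:=1/(2c_l^2)$. Then $e^{sS}\le2$ and $e^{sS}\le1+sS+s^2c_l^2$. With $W(y):=1+4sK|y|^q$, condition (A3) yields
\begin{align*}
\E\big[\|M_N^y\|^sW(Y_N^y)\big]
&\le1+s(-\gamma l+K+8KC_0+sc_l^2)+sK(1+8C_0\rho^N)|y|^q\\
&\le1-s+2sK|y|^q\ \le\ (1-s)W(y).
\end{align*}
By submultiplicativity and the Markov property, $\E\|M_{iN}^y\|^s\le(1-s)^iW(y)$. Intermediate times cost at most a factor $\Lambda^N$.
\end{proof}

We can now state the criterion.

\begin{theorem}\label{main}
Under (A1)--(A3) the following statements are equivalent.

\smallskip\noindent(i) $\lambda<0$.

\smallskip\noindent(ii) For every $r\in(0,q)$ there exist $C<\infty$ and $\theta_r<1$ such that, for all $z=(y,y')$ and $n\ge0$,
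\[
\E|Y_n^y-Y_n^{y'}|^r+\P\big(J(Y_t^y)\ne J(Y_t^{y'})\mbox{ for some }t\ge n\big)\le C\theta_r^n\,\bar V(z).
\]

\noindent(iii) The stationary solution is causal with respect to $\{\zeta_t\}$, and $\delta_r(n)$ decays geometrically for every $r\in(0,q)$.

\smallskip\noindent(iv) The stationary solution is causal with respect to $\{\zeta_t\}$, and
\[
\sum_{n\ge0}\E\min(1,|X_n-X_n^*|)<\infty.
\]
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $T$ be the first time at which $Z_t$ is not matched. For $z\in G_\eps$, relation \eqref{diff} and Proposition \ref{mom} give
\begin{equation}\label{loc}
\E_z[|D_n|^s;T>n]\le C\eps^s\theta^n,
\end{equation}
with $C$ independent of $\eps$. By Proposition \ref{one}(i) and the inequality $\min(1,x)\le x^s$, we also have $\P_z(T=n+1)\le C\eps^s\theta^n$. Fix $\eps$ so small that
\[
\P_z(T=n+1)\le w_n:=\tfrac12(1-\theta)\theta^n,\qquad z\in G_\eps,\ n\ge0,
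\]
and take $\beta$ and $C_2$ from Corollary \ref{hit} for this $\eps$.

Let $\sigma_0$ be the first visit to $G_\eps$. For $i\ge0$, let $T_i$ be the first unmatched time after $\sigma_i$, and let $\sigma_{i+1}$ be the first visit to $G_\eps$ after $T_i$. If $T_i=\infty$, all later times are infinite. By (A3), $\E_z\bar V(Z_n)$ is bounded over $z\in G_\eps$ and $n\geq 0$. For $z\in G_\eps$ and $\kappa\in(0,1)$, Corollary \ref{hit} and the inequalities of Jensen and H\"older therefore give
\begin{align*}
\E_z[\beta^{\kappa\sigma_1};\sigma_1<\infty]
&\le\sum_{n\ge0}\beta^{\kappa(n+1)}\E_z\big[(C_2\bar V(Z_{n+1}))^\kappa;T=n+1\big]\\
&\le C^\kappa\sum_{n\ge0}\beta^{\kappa(n+1)}w_n^{1-\kappa},
\end{align*}
with $C$ independent of $\kappa$. As $\kappa\to0$, the last expression tends to $\sum_nw_n=1/2$ by dominated convergence. Fix $\kappa$ so that it is at most $3/4$ and $\chi:=\beta^\kappa\le1/\theta$. The strong Markov property now yields, for every $z$,
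\begin{equation}\label{trials}
\sum_{i\ge0}\E_z[\chi^{\sigma_i};\sigma_i<\infty]\le4C_2\bar V(z).
\end{equation}
In particular, there is a.s.\ a last finite $\sigma_i$, which we call $\sigma_*$. Since $T_i<\infty$ implies $\sigma_{i+1}<\infty$ a.s., the pair is matched at all times $t\ge\sigma_*$. By \eqref{trials}, $\P_z(\sigma_*>n)\le C\chi^{-n}\bar V(z)$. This bounds the probability in (ii).

Next, by \eqref{loc} and \eqref{trials},
\begin{align*}
\E_z\min(1,|D_n|^s)&\le\P_z(\sigma_*>n)+\sum_i\E_z[|D_n|^s;\sigma_i\le n<T_i]\\
&\le\P_z(\sigma_*>n)+C\sum_i\E_z[\theta^{n-\sigma_i};\sigma_i\le n]\ \le\ C\chi^{-n}\bar V(z).
\end{align*}
With $u:=\chi^{-n/(2s)}$ it follows that $\P_z(|D_n|>u)\le C\chi^{-n/2}\bar V(z)$. Also $\E_z|D_n|^q\le C\bar V(z)$ by (A3). Thus (ii) follows from
\[
\E_z|D_n|^r\le u^r+(\E_z|D_n|^q)^{r/q}\,\P_z(|D_n|>u)^{1-r/q}.
\]

\smallskip\noindent(ii)$\Rightarrow$(iii). The solution started from $0$ at time $-n$ is, at time $0$, a function of $\zeta_{-n+1},\dots,\zeta_0$. The stationary $Y_{-n}$ is independent of these innovations, and $\int V\,d\mu<\infty$. By (ii), these functions converge in probability to $Y_0$, which proves causality. The variables $Y_0$ and $Y_0^*$ have law $\mu$ and are jointly independent of $\{\zeta_t,t\ge1\}$. Integrating (ii) over their joint law gives $\delta_r(n)^r\le C\theta_r^n$.

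\smallskip\noindent(iii)$\Rightarrow$(iv). Use $\min(1,x)\le x^r$ with $r<\min(1,q)$.

\smallskip\noindent(iv)$\Rightarrow$(i). Let $Y'$ be the causal solution obtained by replacing $\zeta_{-p+1},\dots,\zeta_0$ with independent copies, and let $D_n=Y_n'-Y_n$. Making the replacements one at a time, we obtain from (iv) that
\begin{equation}\label{sum}
\sum_{n\ge0}\E\min(1,|D_n|)<\infty.
\end{equation}
In particular, $D_n\to0$ a.s. Let $\mathcal F_n:=\sigma(Y_0,Y_0',\zeta_1,\dots,\zeta_n)$. We claim that for current $\ell$ and $n\ge1$,
\begin{equation}\label{signs}
\P\big(\sgn\ell(Y_n)\ne\sgn\ell(Y_n')\,\big|\,\mathcal F_{n-1}\big)\le C\,\E[\min(1,|D_n|)\,|\,\mathcal F_{n-1}].
\end{equation}
If the two solutions use the same matrix $\Sigma_j$ at this step, then $D_n$ is determined by $\mathcal F_{n-1}$. Different signs require $|\ell(Y_n)|\le C|D_n|$, so \eqref{signs} follows from (P3). If they use different matrices, then by (A1) some coordinate of $D_n$ has a conditional density bounded by a constant. The conditional expectation in \eqref{signs} is then bounded away from zero, and the claim holds again. By \eqref{sum}, \eqref{signs}, the Borel--Cantelli lemma and (P2), a.s.\ $J(Y_n)=J(Y_n')$ for all large $n$.

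For a fixed sequence $\{\zeta_t,t\ge1\}$, call $y$ and $y'$ equivalent if $Y_n^{y'}-Y_n^y\to0$ and their regimes eventually agree. The pair $(Y_0,Y_0')$ is independent of this sequence. It has a positive density on $\R^{2k}$, because given $Y_{-p}$ its components are independent with positive densities. By Fubini's theorem, a.s.\ one equivalence class has full Lebesgue measure.

The regime sequences $\{J(Y_n^y),n\ge0\}$ of the points of this class differ from a fixed sequence in finitely many places, so there are only countably many of them. Consequently, a.e.\ $y$ shares its entire regime sequence with a set of equivalent points $y'$ of positive measure. For these points, $M_n^y(y'-y)\to0$ by \eqref{diff}. The vectors $y'-y$ span $\R^k$, and so $M_n^y\to0$. As $\mu$ has a density, $M_n\to0$ a.s.

This implies $\lambda<0$ by a lemma of Bougerol and Picard \cite{BP}. We include a short proof. For the stationary solution put $M_{t,n}:=A_{J_{t+n-1}}\cdots A_{J_t}$, $M_{t,0}:=I$, and
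\[
g_t:=\sup_{n\ge0}\|M_{t,n}\|<\infty,\qquad|v|_t:=\sup_{n\ge0}|M_{t,n}v|.
\]
Then $|v|\le|v|_t\le g_t|v|$ and $|A_{J_t}v|_{t+1}\le|v|_t$. Choose $K$ and then $m$ so that $\P(g_0\le K)>1/2$ and $\P(\|M_m\|\le1/(2K))>1/2$. The event
\[
B_t:=\{\|M_{t,m}\|\le1/(2K),\ g_{t+m}\le K\}
\]
has probability $c>0$, and on it $|M_{t,m}v|_{t+m}\le|v|_t/2$ for all $v$. By the ergodic theorem, $[0,n)$ contains at least $(c/m+o(1))n$ disjoint intervals $[t,t+m)$ for which $B_t$ occurs. Hence $\|M_n\|\le g_02^{-(c/m+o(1))n}$, and $\lambda<0$.
\end{proof}

The same criterion governs near-epoch dependence, that is, approximation of $X_t$ by its projections on recent innovations.

\begin{corollary}
Let $1\le r<q$ and $\nu_r(n):=\|X_n-\E[X_n|\zeta_1,\dots,\zeta_n]\|_{L^r}$. If $\lambda<0$, then $\nu_r(n)$ decays geometrically. If $\lambda\ge0$, then $\sum_n\nu_r(n)=\infty$.
\end{corollary}

\begin{proof}
We have $\E[Y_n|\zeta_1,\dots,\zeta_n]=\int Y_n^y\,\mu(dy)$, so the first statement follows from Theorem \ref{main}(ii) and Jensen's inequality. If $\sum_n\nu_r(n)<\infty$, then the solution is causal and $\delta_r(n)\le2\nu_r(n)$, so Theorem \ref{main}(iv) holds.
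\end{proof}

\section{Entropy of the regimes given the innovations}

In this section we measure how much of the stationary solution is left undetermined by the innovations. For a $k\times k$ matrix $M$ with singular values $s_i(M)$, let
\[
\Gamma(M):=\prod_{i=1}^k\max(1,s_i(M))=\max_{0\le i\le k}\|{\wedge}^iM\|.
\]
This function is submultiplicative, so $\lambda_+:=\lim_nn^{-1}\log\Gamma(M_n)$ exists a.s.\ and in $L^1$. It is the sum of the positive Lyapunov exponents, and
\[
\max(\lambda,0)\le\lambda_+\le k\max(\lambda,0).
\]
Write $H$ for Shannon entropy, $I_n:=(J_0,\dots,J_{n-1})$ and $\zeta^+:=\{\zeta_t,t\ge1\}$. The following theorem is a counterpart, for our discontinuous and noninvertible maps, of the Pesin formula for random diffeomorphisms due to Ledrappier and Young \cite{LY}. The upper bound uses the covering argument behind Ruelle's inequality.

\begin{theorem}\label{ent}
Under (A1)--(A3),
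\[
\lim_{n\to\infty}\frac1nH(I_n\,|\,\zeta^+)=\lambda_+\qquad\mbox{and}\qquad H(J_0\,|\,\zeta_t,t\in\Z)\ge\lambda_+.
\]
In particular, if $\lambda>0$, then $X_0$ is not a.s.\ equal to any measurable function of $\{\zeta_t,t\in\Z\}$.
\end{theorem}

\begin{proof}
On the event $\{I_n=w\}$ we have $Y_n=MY_0+c$, where $M=M_n$ is determined by $w$, and $c$ is determined by $w$ and $\zeta^+$.

For the lower bound we may assume $\lambda_+>0$. Fix $\gamma\in(0,\lambda_+)$ and $L>0$, and let
\[
E_n:=\{|Y_0|\le L,\ |Y_n|\le L,\ \Gamma(M_n)\ge e^{\gamma n}\}.
\]
The set $\{y:|y|\le L,\ |My+c|\le L\}$ has width at most $2L/\max(1,s_i(M))$ along the $i$th right singular vector of $M$. Its volume is thus at most $(2L)^k/\Gamma(M)$. Since $Y_0$ has a bounded density and is independent of $\zeta^+$, we get $\P(I_n=w,E_n\,|\,\zeta^+)\le C_Le^{-\gamma n}$ for every $w$. Therefore
\[
H(I_n|\zeta^+)+\log2\ge H(I_n,{\bf1}_{E_n}|\zeta^+)\ge\P(E_n)(\gamma n-\log C_L).
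\]
Here $\liminf_n\P(E_n)\ge1-2\P(|Y_0|>L)$. Letting $n\to\infty$, $L\to\infty$ and $\gamma\uparrow\lambda_+$ gives $\liminf_nn^{-1}H(I_n|\zeta^+)\ge\lambda_+$.

For the upper bound, let $Q_t$ be the dyadic cube of side $2^{-l}$ containing $Y_t$. Its entropy is finite because $\E|Y_0|^q<\infty$. Given $Q_0$, $I_m$ and $\zeta^+$, the point $Y_m$ lies in an affine image of $Q_0$. This image meets at most $C\Gamma(M_m)$ cubes, with $C$ depending only on $k$. The chain rule and stationarity give
\begin{align*}
H(I_{im}|\zeta^+)&\le H(Q_0)+i\,H(I_m,Q_m|Q_0,\zeta^+)\\
&\le H(Q_0)+i\big(H(I_m|Q_0,\zeta^+)+\E\log\Gamma(M_m)+\log C\big).
\end{align*}
The variable $I_m$ is a finite-valued function of $(Y_0,\zeta^+)$, so $H(I_m|Q_0,\zeta^+)\to0$ as $l\to\infty$ by martingale convergence. Divide by $im$ and let $i$, $l$ and $m$ tend to infinity in this order. Since $H(I_n|\zeta^+)$ is nondecreasing in $n$, this proves the formula.

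Finally, $H(I_n|\zeta^+)\le\sum_{t=0}^{n-1}H(J_t|\zeta_1,\dots,\zeta_t)$. By stationarity and martingale convergence, the summands tend to $H(J_0|\zeta_t,t\le0)$. This equals $H(J_0|\zeta_t,t\in\Z)$, because $\zeta^+$ is independent of $(Y_0,\{\zeta_t,t\le0\})$. The inequality follows. If $X_0$ were a function of the innovations, then by stationarity so would be $Y_0$ and $J_0$, and this conditional entropy would vanish.
\end{proof}

\section{Examples}

\noindent{\it 1. Stable regimes with arbitrary jumps.}
Assume (A1), (A2) and $\E|\zeta_0|^q<\infty$. Suppose that $\|A_{j_n}\cdots A_{j_1}\|\le C\rho^n$ for some $\rho<1$ and all $j_1,\dots,j_n$. Iteration of \eqref{state} gives (A3), and $\lambda\le\log\rho<0$. Thus the functional dependence coefficients decay geometrically, whatever the intercepts and thresholds. This covers the scalar model
\[
X_t=a_j+\sum_{i=1}^p\phi_{j,i}X_{t-i}+\sigma_j\zeta_t,\qquad j=J(Y_{t-1}),\quad\sigma_j>0,
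\]
under the classical condition $\max_j\sum_i|\phi_{j,i}|<1$ of \cite{CT}. Indeed, every product of $p$ companion matrices then contracts the maximum norm.

\medskip\noindent{\it 2. The two-regime model of order one.}
Consider the model of Petruccelli and Woolford \cite{PW} with slopes $\phi$ and $-\psi$:
\begin{equation}\label{pw}
X_t=f(X_{t-1})+\zeta_t,\qquad f(x):=\phi x^++\psi x^-,
\end{equation}
where $0<\phi<1$, $\psi>0$ and the $\zeta_t$ are standard normal. Since $f\ge0$, for $t\ge1$ we have $X_t^-\le|\zeta_t|$ and hence $|X_{t+1}|\le\phi|X_t|+\psi|\zeta_t|+|\zeta_{t+1}|$. So (A3) holds for every $q$, and the chain is geometrically ergodic for all these parameters. With $m_-:=\P(X_0<0)>0$, the exponent is
\begin{equation}\label{pwl}
\lambda=\log\phi+m_-\log(\psi/\phi).
\end{equation}
It is negative for $\psi\le1$, but not throughout the ergodicity region.

\begin{proposition}
If $0.99\le\phi<1$ and $\psi\ge8$, then $\lambda>0$. Hence the stationary solution of \eqref{pw} is not a function of its innovations.
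\end{proposition}

\begin{proof}
Let $v:=(1-\phi^2)^{-1}>50$. We use the increasing function
\[
u(x):=\int_0^\infty\frac{1-e^{-sx}}{s}\,e^{-vs^2/2}\,ds,
\]
known from the study of first passage times of AR(1) sequences \cite{NK}. After rescaling $s$ and comparing $e^{-s^2/2}$ with $e^{-s}$, we obtain for $x\ge0$
\begin{equation}\label{u1}
0\le u(x)\le\log\Big(1+\frac{x}{\sqrt v}\Big)+\int_0^2\frac{e^{-s^2/2}-e^{-s}}{s}\,ds\le\log\Big(1+\frac{x}{\sqrt v}\Big)+1.
\end{equation}
The Cauchy--Schwarz inequality gives $\E e^{s|\zeta_0|}-1\le s\,\E|\zeta_0|e^{s|\zeta_0|}\le\sqrt2\,se^{s^2}$. Therefore
\begin{equation}\label{u2}
\E|u(-|\zeta_0|)|\le\sqrt2\int_0^\infty e^{-(v-2)s^2/2}\,ds=\sqrt{\pi/(v-2)}.
\end{equation}
These bounds show that $u(X_0)$ is integrable, and they justify Fubini's theorem in the next step. Since $v-1=v\phi^2$, for $x\ge0$ we have
\[
\E u(\phi x+\zeta_0)=u(x)+\int_0^\infty\frac{e^{-vs^2/2}-e^{-v\phi^2s^2/2}}{s}\,ds=u(x)+\log\phi,
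\]
by Frullani's formula. Thus $\E[u(X_1)|X_0]=u(f(X_0)/\phi)+\log\phi$. Taking expectations, using stationarity and substituting in \eqref{pwl}, we find
\[
\frac{\lambda}{m_-}=\log\frac\psi\phi-\E\big[u(\psi|X_0|/\phi)+|u(-|X_0|)|\ \big|\ X_0<0\big].
\]
The normal tail is log-concave, so for all $a,x\ge0$
\[
\P(\zeta_0<-a-x)\le\P(\zeta_0<-a)\,\P(|\zeta_0|>x).
\]
Taking $a=f(X_{-1})$ shows that, given $X_0<0$, the variable $|X_0|$ is stochastically dominated by $|\zeta_0|$. Both terms in the conditional expectation increase with $|X_0|$. By \eqref{u1}, \eqref{u2} and Jensen's inequality,
\[
\frac{\lambda}{m_-}\ge-\log\Big(\frac\phi\psi+\frac1{\sqrt v}\Big)-1-\sqrt{\frac{\pi}{v-2}}>-\log(0.267)-1.256>0.
\]
The last assertion follows from Theorem \ref{ent}.
\end{proof}

\noindent{\it 3. The role of the structural assumptions.}
Doukhan and Truquet \cite[Sec.~2]{DT} give two scalar models which have no causal solution although all their slopes vanish, so that $\lambda=-\infty$. With normal innovations both satisfy (A1) and (A3). The first has a periodic step function as its regression function, and thus infinitely many thresholds. The second has two regimes whose volatilities have opposite signs. Hence neither the finiteness of the partition nor the positivity in (A2) can be dropped from Theorem \ref{main}.

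\end{document}
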